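\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\config}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Betti numbers of disks in a strip, one disk at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\config(n,w)$ be the configuration space of $n$ labeled disks of diameter $1$ in an infinite strip of width $w$. Alpert, Kahle, and MacPherson found the order of growth of each Betti number of $\config(n,w)$ as $n\to\infty$.

We give a short proof of their theorem. A straight-line homotopy replaces the disks by points. Adding one point then gives upper and lower recursive bounds on the Poincar\'e polynomial, and the two bounds have the same order of growth in every degree where the growth is exponential. No cell complex, Morse theory, or explicit cycles are needed.
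\end{abstract}

\maketitle

\section{Introduction}

For integers $n,w\ge 0$, let $\config(n,w)$ be the space of tuples $p=(p_1,\dots,p_n)$ of points $p_a=(x_a,y_a)\in\R^2$ with
\[
|p_a-p_b|\ge 1 \quad\text{for } a\ne b,\qquad \tfrac12\le y_a\le w-\tfrac12 \quad\text{for all } a.
\]
The $p_a$ are the centers of $n$ hard disks in the strip $\R\times[0,w]$. This is a subspace of $\config(n,\R^2)$, the space of $n$ distinct labeled points in the plane.

Homology is taken over an arbitrary field, and $\beta_j$ is the $j$th Betti number. The symbols $O$ and $\Omega$ refer to $n\to\infty$, with constants depending only on $j$ and $w$, and $f\asymp g$ means that $f=O(g)$ and $f=\Omega(g)$. Our aim is to reprove the main theorem of \cite{AKM}.

\begin{theorem}[Alpert--Kahle--MacPherson]\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item For $w\ge2$ and $0\le j\le w-2$, the map
\[
H_j[\config(n,w)]\to H_j[\config(n,\R^2)]
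\]
induced by inclusion is an isomorphism, and $\beta_j[\config(n,w)]\asymp n^{2j}$.
\item For $w\ge 2$ and $j=q(w-1)+r$, where $q\ge1$ and $0\le r<w-1$,
\[
\beta_j[\config(n,w)]\asymp (q+1)^n\,n^{qw+2r}.
\]
Also, $\beta_0[\config(n,1)]=n!$.
\item We have $\beta_j[\config(n,0)]=0$ for all $j$, and $\beta_j[\config(n,1)]=0$ for all $j\ge1$.
\end{enumerate}
\end{theorem}

These spaces are among the simplest models of hard-sphere systems; see \cite{BBK,CGKM} for background. The proof in \cite{AKM} uses a flow and the nerve theorem to pass from $\config(n,w)$ to a subcomplex of the Salvetti complex. It obtains upper bounds from a discrete gradient on this complex, and lower bounds by intersecting explicit tori with dual submanifolds. Alpert and Manin \cite{AM} later found a basis for the integral homology, from which the Betti numbers can be counted. They start from the same complex, decompose it into weighted no-$(w+1)$-equal spaces, and apply discrete Morse theory to those.

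We instead compare $n+1$ disks with $n$ disks. Fix $w\ge1$, and put
\[
P_n=\sum_j\beta_j[\config(n,w)]\,t^j,\qquad
Q_n=\sum_{\ell+m=n-w}\frac{n!}{\ell!\,m!}\,P_\ell P_m .
\]
Here $\ell,m\ge0$, so $Q_n=0$ for $n<w$, and $P_0=1$. Inequalities between polynomials are meant coefficient by coefficient.

\begin{theorem}[Adding one disk]\label{thm:rec}
For all $w\ge1$ and $n\ge0$,
\[
P_n+t^{w-1}Q_n\ \le\ P_{n+1}\ \le\ (1+nt)P_n+(w+1)\,t^{w-1}Q_n .
\]
\end{theorem}

The reason is that a new point has two things to avoid: the $n$ old points, and the vertical lines that already hold $w$ of them. Such a line separates the remaining points into two independent configurations, which accounts for $Q_n$. The exponential growth rates in Theorem~\ref{thm:main} follow by induction on $j$ and the binomial theorem.

Apart from textbook topology, the only result we quote is Arnold's theorem \cite{Arnold}, which is also used in \cite{AKM}: the integral homology of $\config(n,\R^2)$ is free, with Poincar\'e polynomial
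\begin{equation}\label{eq:arnold}
\prod_{a=1}^{n-1}(1+at).
\end{equation}

Several of the ideas have earlier sources. The model of points with at most $w$ on a vertical line is from \cite{AKM}, as is the observation that full columns act as barriers. We give a shorter proof that this model has the right homotopy type; like the original, it uses convexity and a partition of unity. Induction by forgetting a point goes back to Fadell and Neuwirth \cite{FN}, and our exact sequences are of the deletion--restriction type familiar from arrangements \cite{OT}. The closest precedent for the recursion is Baryshnikov's treatment of no-$k$-equal spaces of the line \cite{Bar}, presented by Dobrinskaya and Turchin in \cite[Section 4]{DT}. There one finds generators for homology by pulling the last point to the right and recording where it crosses $k-1$ coincident points. Finally, sections obtained by stacking points in a prescribed vertical order appear in \cite{AM}. What we add is that these ideas give two matching estimates for disks, so that the homology never has to be computed.

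In Section~\ref{sec:defs}, we introduce the spaces we work with and recall the Gysin sequence.

In Section~\ref{sec:homotopy}, we replace disks by points, and deduce everything in Theorem~\ref{thm:main} except the exponential growth rates.

In Sections~\ref{sec:lower} and~\ref{sec:upper}, we prove the two halves of Theorem~\ref{thm:rec}, each followed by its asymptotic consequence.

Section~\ref{sec:comments} contains a few comments.

\section{Definitions and notation}\label{sec:defs}

Write $P(X)=\sum_j\beta_j[X]\,t^j$. All the spaces below are semialgebraic, so this is a polynomial.

Let $M$ be an open subset of a Euclidean space, and let $c\ge1$. We call $Z\subseteq M$ \emph{flat of codimension $c$} if it is a finite union of pairwise disjoint sets $M\cap A$, each $A$ being a linear subspace of codimension $c$.

\begin{lemma}[Gysin sequence]\label{lem:gysin}
If $Z\subseteq M$ is flat of codimension $c$, then
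\[
P(M\setminus Z)\le P(M)+t^{c-1}P(Z),
\]
with equality if $H_*[M\setminus Z]\to H_*[M]$ is onto. Moreover, $H_j[M\setminus Z]\to H_j[M]$ is an isomorphism for $j\le c-2$.
\end{lemma}

\begin{proof}
The set $Z$ is a closed submanifold of $M$ with trivial normal bundle. By excision to a tubular neighborhood and the Thom isomorphism, $H_j[M,M\setminus Z]\cong H_{j-c}[Z]$. The long exact sequence of the pair therefore reads
\[
H_{j+1}[M]\to H_{j+1-c}[Z]\to H_j[M\setminus Z]\to H_j[M]\to H_{j-c}[Z],
\]
and all three claims follow.
\end{proof}

\begin{definition}
Fix $w\ge1$. Let $U_n\subseteq\R^{2n}$ be the open set of configurations in $\config(n,\R^2)$ with at most $w$ points on each vertical line. The space of \emph{full columns} is
\[
Z_n=\{(p,x)\in U_n\times\R : x_a=x \text{ for exactly $w$ labels } a\}.
\]
\end{definition}

\begin{lemma}\label{lem:columns}
The set $Z_n\subseteq U_n\times\R$ is flat of codimension $w$, and
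\[
P(Z_n)=\sum_{\ell+m=n-w}\frac{n!}{\ell!\,m!}\,P(U_\ell)P(U_m).
\]
\end{lemma}

\begin{proof}
For each set $I$ of $w$ labels, the equations $x_a=x$ for $a\in I$ define a subspace of codimension $w$. The intersections of these subspaces with $U_n\times\R$ have union $Z_n$. They are pairwise disjoint, since no vertical line holds $w+1$ points.

Now partition $Z_n$ according to the top-to-bottom list of the $w$ labels in the column, and the set of labels to its left. These data are locally constant on $Z_n$. There are $n!/(\ell!\,m!)$ pieces with $\ell$ labels on the left and $m$ on the right. Replacing $x_a$ by $\log|x_a-x|$ for each point outside the column identifies such a piece with
\[
\R\times\{y\in\R^w: y_1>\dots>y_w\}\times U_\ell\times U_m .
\]
The first two factors are convex, so the K\"unneth formula finishes the proof.
\end{proof}

\section{Homotopy equivalence}\label{sec:homotopy}

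We have $\config(n,w)\subseteq U_n$, because $w+1$ centers on one vertical line would span a height of at least $w$, and only $w-1$ is available.

\begin{theorem}\label{thm:homotopy}
The inclusion $\config(n,w)\hookrightarrow U_n$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
We stretch each configuration horizontally by a factor $\lambda$ and give its points new heights $h_a$. Call $(\lambda,h)\in[1,\infty)\times[\frac12,w-\frac12]^n$ \emph{admissible} for $p\in U_n$ if
\begin{equation}\label{eq:adm}
\lambda(x_a-x_b)^2+(h_a-h_b)(y_a-y_b)\ \ge\ |p_a-p_b|\qquad\text{for all } a\ne b .
\end{equation}
The pairs admissible for $p$ form a convex set.

We claim that for each $p$ there is a single pair that is admissible for all $p'$ near $p$. Stack up each column of $p$ by setting
\[
h_a=\tfrac12+\#\{b: x_b=x_a,\ y_b<y_a\}.
\]
Take $\lambda$ so large that \eqref{eq:adm} is strict whenever $x_a\ne x_b$, and $2\lambda|y_a-y_b|>1$ whenever $x_a=x_b$ with $a\neq b$. In the first case, \eqref{eq:adm} persists near $p$ by continuity. In the second case, write $p'_a-p'_b=(u,v)$. For $p'$ near $p$, we have $2\lambda|v|>1$, and $v$ has the sign of the nonzero integer $h_a-h_b$. Hence
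\[
\lambda u^2+(h_a-h_b)v\ \ge\ \lambda u^2+|v|\ \ge\ \sqrt{2\lambda|v|u^2+v^2}\ \ge\ \sqrt{u^2+v^2},
\]
which proves the claim.

Averaging these local choices with a partition of unity gives a continuous function $(\lambda(p),h(p))$ on $U_n$, admissible for $p$ at every $p$. For $0\le s\le1$, define a configuration $p^s$ by
\[
p^s_a=(1-s)\,p_a+s\,\bigl(\lambda(p)x_a,\ h_a(p)\bigr).
\]
By \eqref{eq:adm}, we have $\langle p^s_a-p^s_b,\,p_a-p_b\rangle\ge(1-s)|p_a-p_b|^2+s|p_a-p_b|$. So the Cauchy--Schwarz inequality gives
\[
|p^s_a-p^s_b|\ \ge\ (1-s)|p_a-p_b|+s .
\]
Thus the points of $p^s$ are distinct. Their $x$-coordinates are those of $p$ times a common positive number, so $p^s\in U_n$. The same inequality, together with $h_a(p)\in[\frac12,w-\frac12]$, shows that $p^1\in\config(n,w)$, and that $p^s\in\config(n,w)$ for all $s$ if $p\in\config(n,w)$. Therefore $p\mapsto p^1$ is a homotopy inverse of the inclusion.
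\end{proof}

\subsection{Consequences of the homotopy equivalence}

By Theorem~\ref{thm:homotopy} and Lemma~\ref{lem:columns},
\[
P(U_n)=P_n\qquad\text{and}\qquad P(Z_n)=Q_n .
\]
From now on we abbreviate $\beta_j[\config(n,w)]$ to $\beta_j(n)$.

\begin{proof}[Proof of parts (1) and (3) of Theorem~\ref{thm:main}, and of the case $w=1$ of part (2)]
We get $U_n$ from $\config(n,\R^2)$ by removing, for each set of $w+1$ labels, the subspace on which their $x$-coordinates agree. Each of these subspaces has codimension $w$. Remove them one at a time. By Lemma~\ref{lem:gysin}, each inclusion along the way is an isomorphism on $H_j$ for $j\le w-2$. With Theorem~\ref{thm:homotopy}, this gives the isomorphism in part (1).

By \eqref{eq:arnold}, in this range $\beta_j(n)$ is the sum of the products of $j$ distinct elements of $\{1,\dots,n-1\}$. Of these elements, $\lfloor n/2\rfloor$ are at least $n/2$. So
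\[
\binom{\lfloor n/2\rfloor}{j}\Bigl(\frac n2\Bigr)^j\le\beta_j(n)\le n^{2j},
\]
and $\beta_j(n)\asymp n^{2j}$.

Finally, $\config(n,0)$ is empty, and $\config(n,1)$ has $n!$ components, one for each left-to-right order of the disks, all of them convex.
\end{proof}

\section{Asymptotic lower bounds}\label{sec:lower}

For the lower bound we ignore the height of the new point.

\begin{proof}[Proof of the first inequality of Theorem~\ref{thm:rec}]
Let $W=(U_n\times\R)\setminus Z_n$. Forgetting $y_{n+1}$ defines a map $U_{n+1}\to W$. This map has a section, which puts the new point above all the others, at height $1+\sum_{a\le n}|y_a|$. Hence $P_{n+1}\ge P(W)$.

Similarly, the map $p\mapsto(p,\,1+\sum_{a\le n}|x_a|)$ is a homotopy equivalence $U_n\to U_n\times\R$ whose image lies in $W$. So $H_*[W]\to H_*[U_n\times\R]$ is onto, and Lemma~\ref{lem:gysin} gives $P(W)=P_n+t^{w-1}Q_n$.
\end{proof}

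For the asymptotics, let $w\ge2$. Write each $j\ge0$ as $j=q(w-1)+r$ with $0\le r<w-1$, now allowing $q=0$, and set
\[
q_j=q,\qquad d_j=qw+2r .
\]
Part (1) of Theorem~\ref{thm:main} says that $\beta_j(n)\asymp(q_j+1)^n n^{d_j}$ when $q_j=0$. We must extend this to all $j$.

\begin{proof}[Proof of the lower bound in part (2) of Theorem~\ref{thm:main}]
We induct on $j$, with part (1) as the base. Let $q=q_j\ge1$ and $k=j-(w-1)$. Then $0\le k<j$, $q_k=q-1$, and $d_k=d_j-w$.

Put $n=N+w$, and take the coefficient of $t^j$ in $P_{n+1}\ge t^{w-1}Q_n$. Since $P_m\ge1$ for all $m$, and $n!/N!\ge N^w$, we obtain
\[
\beta_j(N+w+1)\ \ge\ N^w\sum_{\ell=0}^N\binom N\ell\beta_k(\ell).
\]
By induction there is a $c>0$ such that $\beta_k(\ell)\ge c\,q^\ell(N/2)^{d_k}$ whenever $N$ is large and $\ell\ge N/2$. Pairing $\ell$ with $N-\ell$ shows that
\[
\sum_{\ell\ge N/2}\binom N\ell q^\ell\ \ge\ \tfrac12(q+1)^N .
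\]
Thus $\beta_j(N+w+1)=\Omega\bigl((q+1)^N N^{d_j}\bigr)$, as required.
\end{proof}

\section{Asymptotic upper bounds}\label{sec:upper}

For the upper bound we impose the two conditions on the new point one after the other.

\begin{proof}[Proof of the second inequality of Theorem~\ref{thm:rec}]
Let
\[
V=\{(p,z)\in U_n\times\R^2: z\ne p_a\text{ for all } a\}.
\]
The complement of $V$ in $U_n\times\R^2$ is flat of codimension $2$, and consists of $n$ copies of $U_n$. By Lemma~\ref{lem:gysin}, $P(V)\le(1+nt)P_n$.

Next, $U_{n+1}=V\setminus Z'$, where
\[
Z'=\{(p,(x,y))\in V:(p,x)\in Z_n\}.
\]
This set is flat of codimension $w$ in $V$, being cut out by the same equations as $Z_n$. The $w$ points of a full column divide its line into $w+1$ open intervals, so $Z'$ is homeomorphic to $w+1$ disjoint copies of $Z_n\times\R$. By Lemma~\ref{lem:gysin} again, $P_{n+1}\le P(V)+(w+1)t^{w-1}Q_n$.
\end{proof}

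\begin{proof}[Proof of the upper bound in part (2) of Theorem~\ref{thm:main}]
Put $g_j(n)=(q_j+1)^n(n+1)^{d_j}$. We show by induction on $j$ that there is a constant $C_j$ with $\beta_j(n)\le C_j\,g_j(n)$ for all $n\ge0$. Part (1) covers the case $q_j=0$.

Let $q=q_j\ge1$ and $k=j-(w-1)$. The coefficient of $t^j$ in the inequality just proved gives
\begin{equation}\label{eq:step}
\beta_j(n+1)-\beta_j(n)\ \le\ n\,\beta_{j-1}(n)+(w+1)\sum_{i+i'=k}S_{i,i'}(n),
\end{equation}
where
\[
S_{i,i'}(n)=\sum_{\ell+m=n-w}\frac{n!}{\ell!\,m!}\,\beta_i(\ell)\,\beta_{i'}(m).
\]
Every Betti number on the right side of \eqref{eq:step} has degree less than $j$. We check that each term there is $O(g_j(n))$, noting that $q^n$ times any polynomial in $n$ is $O(g_j(n))$.

For the first term, either $q_{j-1}=q$ and $d_{j-1}=d_j-2$, or else $q_{j-1}=q-1$. In both cases $n\,\beta_{j-1}(n)=O(g_j(n))$.

For the other terms, use $n!/(\ell!\,m!)\le n^w\binom{n-w}{\ell}$, the induction hypothesis, and the binomial theorem to get
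\[
S_{i,i'}(n)\ \le\ C_iC_{i'}\,(n+1)^{w+d_i+d_{i'}}\,(q_i+q_{i'}+2)^n .
\]
If the remainders of $i$ and $i'$ modulo $w-1$ add up to less than $w-1$, then $q_i+q_{i'}=q_k=q-1$ and $d_i+d_{i'}=d_k=d_j-w$. The bound is then exactly $C_iC_{i'}\,g_j(n)$. Otherwise $q_i+q_{i'}=q-2$, and the bound is $q^n$ times a polynomial.

So there is a constant $C_j$ such that the right side of \eqref{eq:step} is at most $C_j\,g_j(n)$ for all $n\ge0$. Since $\beta_j(0)=0$ and $q+1\ge2$, summing gives
\[
\beta_j(n)\ \le\ C_j\,(n+1)^{d_j}\sum_{m=0}^{n-1}(q+1)^m\ \le\ C_j\,g_j(n).
\]
This completes the induction, and with it the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Comments}\label{sec:comments}

\begin{enumerate}
\item The two sides of Theorem~\ref{thm:rec} differ by a factor of $w+1$ in front of $Q_n$, and one might expect this loss to compound as $n$ grows. It does not, because for $w\ge2$ the term $t^{w-1}Q_n$ contributes to degree $j$ only through Betti numbers of lower degree. The loss compounds with $j$, which is fixed.

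\item The bounds can be compared with the computations of Bauer and Parsons in the appendix to \cite{AKM}. For $w=2$ they give $P_3=1+7t$ and $P_4=1+31t+6t^2$. Here $Q_3=12$, and Theorem~\ref{thm:rec} reads
\[
1+19t\ \le\ P_4\ \le\ 1+46t+21t^2 .
\]

\item The constants above come only from \eqref{eq:arnold} and Theorem~\ref{thm:rec}, so they do not depend on the field. The proof of the isomorphism in part (1) works equally well with integer coefficients.

\item The proof is short because it asks only for orders of growth. It does not give the basis or the exact formulas of \cite{AM}. We have also not treated the separate result \cite[Theorem 1.2]{AKM}, which describes the homological solid, liquid, and gas regimes for each finite $n$.
\end{enumerate}

\end{document}
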